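\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\mk}{\mathbf k}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\VV}{V_{\wh\CC}(\ell,0)}
\newcommand{\LL}{L_{\wh\CC}(\ell,0)}
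\newtheorem{thm}{Theorem}[section]
\newtheorem{prpt}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Vertex algebras, Lie tori and formal loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B69}
\keywords{Lie torus, TKK algebra, vertex algebra, twisted module}

\begin{document}

\begin{abstract}
Let $\wh\CL$ be the universal central extension of a centreless Lie torus that is finitely generated over its centroid, for example the TKK algebra of any semi-lattice. We first identify the integrable restricted $\wh\CL$-modules of level $\ell$ with the twisted modules of a vertex algebra $\LL$. We then classify all irreducible twisted $\LL$-modules, with no grading or finiteness hypothesis. They are the tensor products of integrable highest weight modules of affine Kac--Moody algebras, evaluated at distinct closed points of a torus over $\C((t))$. Such a module admits a grading exactly when all the points are constant. For the baby TKK algebra, the graded case is the classification of Chen, Ding and Wang. Finally, we show that the remaining Lie tori have no nontrivial integrable modules restricted in a direction of the centroid.
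\end{abstract}
\maketitle

\section{Introduction}

Centreless Lie tori are the centreless cores of extended affine Lie algebras (see \cite{AABGP,N,ABFP}). Apart from the algebras $\fsl_N$ over irrational quantum tori, they are finitely generated over their centroids (\emph{fgc} for short), and are then multiloop algebras. The Tits--Kantor--Koecher (TKK) algebras of semi-lattices are central extensions of fgc Lie tori of type $A_1$. In nullity one the theory is that of affine Kac--Moody algebras. There the integrable restricted modules are the twisted modules of simple affine vertex algebras, and every irreducible one is a highest weight module, hence graded (see \cite{Li,DLM}).

Chen, Ding and Wang \cite{CDW} treated the baby TKK algebra, which has nullity two. They identified its integrable restricted modules with the twisted modules of a quotient of a toroidal vertex algebra, and classified the irreducible ones that are $\frac12\N$-graded. Extended affine Lie algebras of nullity two are related to vertex algebras through $\phi$-coordinated and quasi modules in \cite{CLT,CTY,CLTW}. In higher nullity, Billig and Lau \cite{BL} used twisted modules to construct irreducible representations. Other classes of irreducible integrable modules are classified in \cite{R,RS,KLTW}. As far as we know, in nullity at least two the irreducible integrable restricted modules have been classified only under further assumptions, such as a grading bounded below or finite-dimensional weight spaces. Our aim is to classify them all, for every fgc Lie torus.

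Let $\CL$ be an fgc centreless Lie torus with centroid $\C[t_0^{\pm1},\dots,t_n^{\pm1}]$, and let $\wh\CL$ be its universal central extension. Restricted modules are defined with respect to $t_0$, which may be any primitive monomial. A standard construction gives a vertex algebra $\VV$ with an automorphism $\sigma$, whose twisted modules are the restricted $\wh\CL$-modules of level $\ell$. Our first main result, Theorem \ref{thm:int}, says that the integrable ones are the twisted modules of a quotient $\LL$, defined by a single relation.

To state the classification, let $K=\C((t_0))$. A maximal ideal $p$ of $K[t_1^{\pm1},\dots,t_n^{\pm1}]$ is a formal loop
\[
t_0=s^{\deg p},\qquad t_1,\dots,t_n\in\C((s))^\times .
\]
Restriction to this loop maps $\wh\CL$ to the completion of an affine Kac--Moody algebra $\wh\g_p$, whose type may depend on $p$. Our second main result, Theorem \ref{thm:main}, says that the irreducible $\sigma$-twisted $\LL$-modules are exactly
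\[
L(\Lambda_1)\ot\cdots\ot L(\Lambda_r),\qquad \sum_{i=1}^r\deg p_i\cdot\operatorname{level}(\Lambda_i)=\ell .
\]
Here $p_1,\dots,p_r$ are distinct and $\Lambda_i$ is a nonzero dominant integral weight of $\wh\g_{p_i}$. The pairs $(p_i,\Lambda_i)$ are determined by the module. It admits a grading if and only if $t_1,\dots,t_n$ are constant on each loop (Theorem \ref{thm:graded}). Thus, in contrast with nullity one, most irreducible modules are not graded. For the baby TKK algebra the parameters are triples of monic polynomials over $K$, and the modules of \cite{CDW} correspond to polynomials over $\C$ (Corollary \ref{cor:baby}).

Without a grading there is no highest weight vector to start from. We use instead a relation of Cayley--Hamilton type in $\LL$, which is a form of Garland's identity \cite{G}. It shows that an irreducible module is supported at finitely many points. A counting argument, related to a theorem of Bell, Madill and Shinko on differential polynomial rings \cite{BMS}, then shows that the support is reduced.

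The same relation settles the Lie tori that are not fgc, provided that $t_0$ is central: all integrable restricted modules are then trivial (Proposition \ref{prop:qt}). One case is not treated here, that of an irrational quantum torus in which no power of $t_0$ is central. Its generating functions are not local, so it belongs to the theory of quasi modules \cite{CLTW}.

The paper is arranged as follows. Section 2 contains preliminaries on Lie tori. In Section 3 we construct $\LL$ and derive the Cayley--Hamilton relation. The evaluation modules are introduced in Section 4, and the classification is proved in Section 5. Section 6 deals with TKK algebras and quantum tori.

Throughout, $\N$ is the set of nonnegative integers, and Lie algebras are over $\C$.

\section{Lie tori and restricted modules}

In this section, we introduce the Lie algebras to be studied and collect some facts about their modules.

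Let $\g$ be a finite-dimensional simple Lie algebra, with invariant form $(\cdot,\cdot)$ such that long roots have square length $2$. Let $\sigma_0,\dots,\sigma_n$ $(n\ge0)$ be commuting automorphisms of $\g$ of finite order. For $\lambda\in\Q^{n+1}$, write $t^\lambda=t_0^{\lambda_0}\cdots t_n^{\lambda_n}$ and
\[
\g_\lambda=\{x\in\g\mid \sigma_jx=\exp(2\pi\sqrt{-1}\lambda_j)\,x\ \text{ for all }j\}.
\]
Set
\[
\CL=\bigoplus_{\lambda\in\Q^{n+1}}\g_\lambda\ot t^\lambda,\qquad
R=\C[t_0^{\pm1},\dots,t_n^{\pm1}],\qquad \Omega=\bigoplus_{j=0}^nR\,dt_j .
\]
The multiloop algebra $\CL$ is a free $R$-module of rank $\dim\g$. For $\xi=x\ot t^\lambda$ and $\eta=y\ot t^\mu$, put
\[
(\xi,\eta)=(x,y)t^{\lambda+\mu}\in R,\qquad (d\xi,\eta)=(\xi,\eta)\sum_j\lambda_jt_j^{-1}dt_j\in\Omega .
\]
Note that
\begin{equation}\label{eq:leibniz}
(d(r\xi),\eta)=(\xi,\eta)\,dr+r\,(d\xi,\eta)\qquad(r\in R).
\end{equation}
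Let $\wh\CL=\CL\oplus\Omega/dR$ be the central extension with bracket
\begin{equation}\label{eq:bracket}
[\xi,\eta]=[\xi,\eta]_\CL+\overline{(d\xi,\eta)},
\end{equation}
and set $\mk_j=\overline{t_j^{-1}dt_j}$.

\begin{definition}
An $\wh\CL$-module $W$ has \emph{level} $\ell$ if $\mk_0$ acts as $\ell$. It is \emph{restricted} if, for all $w\in W$, $\xi\in\CL$ and $\omega\in\Omega$, we have $(t_0^m\xi)w=0=\overline{t_0^m\omega}\,w$ for $m\gg0$.
\end{definition}

Let $K=\C((t_0))$, and let a subscript $K$ denote extension of scalars from $\C[t_0^{\pm1}]$ to $K$. Extend $d$ to $R_K$ term by term. Then \eqref{eq:bracket} defines a complex Lie algebra
\[
\wh\CL_K=\CL_K\oplus\Omega_K/dR_K .
\]
It acts term by term on every restricted module. Indeed, on a given vector, each commutation relation agrees with that of sufficiently long truncations. For the same reason, submodules and homomorphisms of restricted modules are the same for $\wh\CL$ and $\wh\CL_K$.

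When $n=0$ and $\sigma_0=\tau$, we write $s$, $\mk$, $\wh\g[\tau]$ and $\wt\g[\tau]$ for $t_0$, $\mk_0$, $\wh\CL$ and $\wh\CL_K$. We recall the following facts from \cite[Chapter 8]{K}. Let $\g$ have type $X_N$, and let $r$ be the order of $\tau$ modulo inner automorphisms. Then $\wh\g[\tau]$ is the derived affine Kac--Moody algebra of type $X_N^{(r)}$, with canonical central element $\mk$. If $\ft$ is a Cartan subalgebra of $\g^\tau$, the nonzero $\ft$-weights of $\g$ form an irreducible, possibly non-reduced, root system. The real root vectors are the elements $x\ot s^q$ of nonzero $\ft$-weight. The Chevalley generators $e_i$ can be chosen to have nonnegative $s$-degrees, not all zero. For a dominant integral weight $\Lambda$, we denote by $L(\Lambda)$ the irreducible highest weight module, which is restricted.

We will often use the following identity \cite[\S3.8]{K}. If $x$ is a locally nilpotent operator and $(\ad x)^my=0$ for some $m$, then
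\begin{equation}\label{eq:exp}
\exp(x)\,y\exp(-x)=\exp(\ad x)\,y .
\end{equation}

\begin{lem}\label{lem:nil}
Let $M$ be a module for a Lie algebra $\fp$, let $w\in M$, and let $\fq$ be an ideal with $\fq w=0$. Suppose that $\fp/\fq$ is finite-dimensional, nilpotent, and generated by images of elements acting locally nilpotently on $M$. Then all sufficiently long products of elements of $\fp$ annihilate $w$.
\end{lem}
\begin{proof}
We may assume that $M=\U(\fp)w$ and $\fq=0$. By \eqref{eq:exp}, the span of the locally nilpotent elements of $\fp$ is stable under $\exp(u\ad x)$ for each of the given generators $x$ and each $u\in\C$. It is therefore stable under $\ad x$, and so equals $\fp$. The PBW theorem now gives $\dim M<\infty$. By Lie's theorem $\fp$ acts by triangular matrices. Their diagonal entries vanish on a spanning set of $\fp$, hence on $\fp$.
\end{proof}

The next lemma is known (cf.\ \cite{DLM}). We include the short proof in the form that we need.

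\begin{lem}\label{lem:aff}
Let $W$ be a module for a finite direct sum of algebras $\wh\g[\tau]$. Suppose that $W$ is restricted for each summand and that the Chevalley generators act locally nilpotently. Then $W$ is a direct sum of modules $\bigotimes_iL(\Lambda_i)$ with each $\Lambda_i$ dominant integral.
\end{lem}
\begin{proof}
Let $w\in W$. Apply Lemma \ref{lem:nil} to the subalgebra $\fp$ generated by all the $e_i$, taking for $\fq$ its part of sufficiently large $s$-degree. It shows that all long products of the $e_i$ annihilate $w$. This and the local nilpotence of the $f_i$ are the hypotheses of the complete reducibility theorem \cite[Theorem 10.7(a)]{K}.
\end{proof}

From now on we assume, for the algebra $\CL$, that
\begin{equation}\label{eq:hyp}
\text{the fixed point algebra $\g_0$ of $\sigma_0,\dots,\sigma_n$ is simple.}
\end{equation}
Fix a Cartan subalgebra $\h$ of $\g_0$ and an $\fsl_2$-triple $e,h,f$ for the highest root of $\g_0$. The number $c=(e,f)$ is a positive integer, the Dynkin index of $\g_0$ in $\g$.

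By the realization theorem \cite[Theorem 3.3.1]{ABFP}, every fgc centreless Lie torus of nullity $n+1$ is such an algebra $\CL$, with root grading given by $\h$. Its universal central extension is $\wh\CL$ \cite[Corollary 3.26]{S}. A change of variables in $\mathrm{GL}_{n+1}(\Z)$ replaces the $\sigma_j$ by other generators of the same group. So $t_0$ can be any primitive monomial of $R$.

\begin{definition}
A \emph{root vector} is an element $x\ot t^\lambda$ with $x\in\g_\lambda$ of nonzero $\h$-weight. An $\wh\CL$-module is \emph{integrable} if all root vectors act locally nilpotently.
\end{definition}

Since $\g$ is simple, its zero weight space is spanned by brackets of vectors of opposite nonzero weights. Hence the root vectors generate $\CL$.

\begin{lem}\label{lem:LK}
\textup{(1)} The ideals of the complex Lie algebra $\CL_K$ are the subspaces $J\CL_K$, where $J$ is an ideal of $R_K$. In particular, $\CL_K$ is perfect.

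\textup{(2)} Every element of $\CL_K$ of nonzero $\h$-weight acts locally nilpotently on every integrable restricted module.
\end{lem}
\begin{proof}
(1) The span $E$ of all nonempty products of operators $\ad\xi$ is an $R_K$-submodule of $\End_{R_K}\CL_K$. Consider a homomorphism from $R_K$ to an algebraically closed field $F$. A choice of roots of the $t_j$ in $F$ identifies $F\ot_{R_K}\CL_K$ with $F\ot\g$. By Burnside's theorem, $E$ spans the endomorphism algebra of this fibre. Nakayama's lemma gives $E=\End_{R_K}\CL_K$. As $\CL_K$ is free of finite rank, its $E$-stable subspaces are the $J\CL_K$.

(2) The element is a finite $\C[[t_0]]$-linear combination of root vectors of one weight. The nonzero iterated brackets of these vectors are again root vectors, and there are finitely many of them. Their $\C[[t_0]]$-span $\fp$ is a nilpotent subalgebra of $\wh\CL_K$. Given a vector $w$, apply Lemma \ref{lem:nil} with $\fq=t_0^m\fp$ and $m\gg0$.
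\end{proof}

\section{Associating $\wh\CL$ with vertex algebras and twisted modules}

In this section, we construct the vertex algebra $\LL$ and identify its twisted modules.

We follow the conventions of \cite[Section 3]{CDW}. A Lie conformal algebra $\CC$ has a Lie algebra of modes $\wh\CC$ and an enveloping vertex algebra $V_{\wh\CC}$. Let $\sigma$ be an automorphism of $\CC$ of finite order. The twisted Lie algebra $\wh\CC[\sigma]$ is spanned by the modes $u(m)$ with $m\in\Q$ and $\sigma u=\exp(2\pi\sqrt{-1}m)u$, subject to $(\partial u)(m)=-m\,u(m-1)$. The restricted $\wh\CC[\sigma]$-modules are exactly the $\sigma$-twisted $V_{\wh\CC}$-modules, with
\[
Y_W(u,z)=u(z)=\sum_mu(m)z^{-m-1}\qquad(u\in\CC);
\]
see \cite{Li} and \cite[Theorem 3.6]{CDW}. Twisted modules are not assumed to be graded. We also recall a consequence of the twisted Jacobi identity. If $u$ is an eigenvector of $\sigma$ and $u_iv=0$ for all $i\ge0$, then
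\begin{equation}\label{eq:prod}
Y_W(u_{-1}v,z)=Y_W(u,z)Y_W(v,z).
\end{equation}

Let $A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $\Omega_A=\bigoplus_{j\ge1}A\,dt_j$. Let $\fa$ be the multiloop algebra of $(\g,\sigma_1,\dots,\sigma_n)$ in the variables $t_1,\dots,t_n$. Define $\CC$ to be the $\C[\partial]$-module generated by the vector space $\fa\oplus A\oplus\Omega_A$, with the relations $\partial a=da$ for $a\in A$. Declare $A$ and $\Omega_A$ central, and for $u,v\in\fa$ set
\[
u_0v=[u,v]_\fa+(du,v),\qquad u_1v=(u,v),\qquad u_iv=0\quad(i\ge2).
\]
These products are extended to $\CC$ by the usual rules for $\partial$. Let $\sigma$ act as $\sigma_0$ on $\fa$ and trivially on $A\oplus\Omega_A$. This construction follows the pattern of \cite{BL,CDW}.

\begin{lem}\label{lem:conf}
$\CC$ is a Lie conformal algebra with automorphism $\sigma$, and the map
\[
u(m)\mapsto t_0^mu,\qquad a(m)\mapsto\overline{t_0^ma\,dt_0},\qquad \omega(m)\mapsto\overline{t_0^m\omega}
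\qquad(u\in\fa,\ a\in A,\ \omega\in\Omega_A)
\]
is an isomorphism from $\wh\CC[\sigma]$ onto $\wh\CL$.
\end{lem}
\begin{proof}
The relations among the modes of the generators are $(da)(m)+m\,a(m-1)=0$. They correspond to the relations $\overline{d(t_0^ma)}=0$, so the map is bijective. It carries $(u_0v)(m+m')+m(u_1v)(m+m'-1)$ to $[t_0^mu,t_0^{m'}v]$, by \eqref{eq:bracket}. With $\sigma_0$ replaced by the identity, this shows that $\wh\CC$ is a Lie algebra. Hence $\CC$ is a Lie conformal algebra by \cite[Remark 4.2]{P}. Finally, $\sigma$ preserves the products because $\sigma_0$ preserves the bracket and the form of $\g$.
\end{proof}

The field of $1_A\in A$ is the constant $\mk_0$. Let $\VV$ be the quotient of $V_{\wh\CC}$ by the ideal generated by $1_A-\ell\vac$. By Lemma \ref{lem:conf}, its $\sigma$-twisted modules are the restricted $\wh\CL$-modules of level $\ell$. It is $\N$-graded, with $A$ in degree $0$ and $\fa\oplus\Omega_A$ in degree $1$. When $c\ell\in\N$, we define
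\[
\LL=\VV/\big\langle (e_{-1})^{c\ell+1}\vac\big\rangle ,
\]
where the brackets denote the generated ideal and $e$ stands for $e\ot1$. The generator is homogeneous and fixed by $\sigma$, so $\LL$ inherits the grading and the automorphism.

We can now prove our first main result.

\begin{thm}\label{thm:int}
For a nonzero restricted $\wh\CL$-module $W$ of level $\ell$, the following are equivalent:
\begin{enumerate}
\item $W$ is integrable;
\item $e\ot t_0^m$ and $f\ot t_0^m$ act locally nilpotently on $W$ for all $m\in\Z$;
\item $c\ell\in\N$ and $W$ is a $\sigma$-twisted $\LL$-module.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2). The elements in (2) generate a copy of $\wh{\fsl_2}$ acting at level $c\ell$. By Lemma \ref{lem:aff}, $W$ is a sum of integrable highest weight modules for it. Hence $c\ell\in\N$ and $e(z)^{c\ell+1}=0$ on $W$ (see \cite[\S6.6]{LL}). By \eqref{eq:prod}, the vector $(e_{-1})^{c\ell+1}\vac$ lies in the kernel of $Y_W$, which is an ideal. This gives (3).

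Assume (3). Let $x\ot t^\lambda$ be a root vector of weight $\alpha$, and put $u=x\ot t_1^{\lambda_1}\cdots t_n^{\lambda_n}\in\fa$. We claim that $(u_{-1})^N\vac=0$ in $\LL$ for large $N$.

The Chevalley generators of the untwisted affine algebra $\wh{\g_0}\subset\wh\CC$ are ad-nilpotent on $\wh\CC$. Each of them has a power that kills $\vac\in\LL$. So $\LL$ is an $\N$-graded integrable $\wh{\g_0}$-module. The vector $(u_{-1})^N\vac$ has weight $N\alpha$ and degree $N$. Suppose that it is nonzero. Translation by an element $\beta$ of the coroot lattice of $\g_0$ then gives a nonzero vector of degree
\[
N+N\alpha(\beta)+\tfrac{\ell}{2}(\beta,\beta);
\]
see \cite[(6.5.2)]{K}. If we fix $\beta$ with $\alpha(\beta)\le-2$, this degree is negative for large $N$. The claim follows.

Since $[x,x]=0$ and $(x,x)=0$, we have $u_iu=0$ for $i\ge0$. Thus the modes of $u$ commute, and $u(z)^N=0$ on $W$ by \eqref{eq:prod}. Fix $w\in W$, and let $B$ be the commutative algebra generated by these modes acting on the cyclic subspace that they generate from $w$. Then $z^{\lambda_0}u(z)$ is a nilpotent element of $B((z))$, so all its coefficients are nilpotent. In particular, a power of $x\ot t^\lambda$ kills $w$.
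\end{proof}

The following is the Cayley--Hamilton relation mentioned in the introduction. Its proof is a version of the computation behind Garland's identity \cite{G}.

\begin{prpt}\label{prop:CH}
Let $W$ be a $\sigma$-twisted $\LL$-module, let $k=c\ell$, and let $a\in A$. Then
\[
(e\ot a^k)(z)+\sum_{j=0}^{k-1}P_j(z)\,(e\ot a^j)(z)=0\quad\text{on }W,
\]
where each $P_j(z)$ is a polynomial without constant term in the fields of the central elements $a,a^2,\dots,a^k\in A$.
\end{prpt}
\begin{proof}
Consider the following operators on $\LL$, for $b\in A$:
\[
E(b)=(e\ot b)_{-1},\quad H(b)=(h\ot b)_0,\quad T(b)=c\,b_{-1},\quad F=(f\ot a)_1 .
\]
The $E(b)$ commute with each other, the $T(b)$ are central, and $F$ and $H(b)$ kill $\vac$. For $\omega\in\Omega_A$, the central operator $\omega_0$ kills $\vac$ and is therefore zero. Hence
\[
[F,E(b)]=T(ab)-H(ab),\qquad [H(b),E(b')]=2E(bb').
\]
It follows that
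\[
F\prod_{i=1}^rE(b_i)\vac=\sum_iT(ab_i)\prod_{l\ne i}E(b_l)\vac-2\sum_{i<j}E(ab_ib_j)\prod_{l\ne i,j}E(b_l)\vac .
\]
Apply this formula $k$ times to $E(1)^{k+1}\vac=0$. The terms obtained by using only the second sum add up to
\[
(-2)^k\prod_{r=2}^{k+1}\binom r2\cdot E(a^k)\vac .
\]
Every other term is a multiple of $T(a^{i_1})\cdots T(a^{i_m})E(a^j)\vac$, with $m\ge1$, all $i_l\ge1$ and $i_1+\dots+i_m+j=k$. Now apply $Y_W$ and use \eqref{eq:prod}.
\end{proof}

\section{Evaluation modules along formal loops}

In this section, we construct the modules that appear in the classification.

By a \emph{point} we mean a maximal ideal $p$ of $R_K=K[t_1^{\pm1},\dots,t_n^{\pm1}]$. Its residue field is a finite extension of $K$, whose degree we denote by $\deg p$. By Puiseux's theorem we can identify this field with $\C((s))$, where $t_0=s^{\deg p}$. Fix such an identification for each $p$. Write the image of $t_j$ as
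\[
s^{\nu_j}\exp(g_j),\qquad \nu_j=\nu_j(p)\in\Z,\quad g_j\in\C[[s]],
\]
with $\nu_0=\deg p$ and $g_0=0$. We call $p$ \emph{constant} if $t_1,\dots,t_n$ have images in $\C^\times$. In that case $\deg p=1$.

Set
\[
\sigma_p=\sigma_0^{\nu_0}\cdots\sigma_n^{\nu_n},\qquad \wh\g_p=\wh\g[\sigma_p],\qquad \wt\g_p=\wt\g[\sigma_p].
\]
Fix a Cartan subalgebra $\ft_p\supset\h$ of $\g^{\sigma_p}$, and Chevalley generators of $\wh\g_p$ as in Section 2. Let $p^*\colon\Omega_K\to\C((s))\,ds$ be the pull-back of forms. Define $\ev_p\colon\wh\CL_K\to\wt\g_p$ by
\[
\ev_p(x\ot t^\lambda)=x\ot s^{\sum_j\nu_j\lambda_j}\exp\Big(\sum_j\lambda_jg_j\Big),\qquad
\ev_p(\overline\omega)=(\Res p^*\omega)\,\mk ,
\]
extended $K$-linearly on $\CL_K$. Since substitution commutes with products and with $d$, this is a homomorphism of Lie algebras.

\begin{lem}\label{lem:ev}
Let $p_1,\dots,p_r$ be distinct points and let $J=\bigcap_ip_i$. Then
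\[
\ev=(\ev_{p_i})_i\colon\wh\CL_K\longrightarrow\bigoplus_i\wt\g_{p_i}
\]
is surjective. Its kernel is the sum of $J\CL_K$ and the image of $J\Omega_K+R_K\,dJ$ in $\Omega_K/dR_K$.
\end{lem}
\begin{proof}
A basis of $\g$ consisting of common eigenvectors of the $\sigma_j$ gives an $R_K$-basis of $\CL_K$. Under $\ev_p$ it maps to a $\C((s))$-basis of the loop part of $\wt\g_p$. The assertions for $\CL_K$ therefore follow from the Chinese remainder theorem.

Put $\Omega'=J\Omega_K+R_K\,dJ$. For $j\ge1$, let $Q_j$ be the minimal polynomial over $K$ of $t_j$ in $R_K/J$. This algebra is a product of fields of characteristic zero, so $Q_j'(t_j)$ is invertible in it. We have
\[
d(Q_j(t_j))\in Q_j'(t_j)\,dt_j+R_K\,dt_0 .
\]
Hence $dt_0$ generates $\Omega_K/\Omega'$ over $R_K/J$. The map $(p_i^*)_i$ kills $\Omega'$ and sends $dt_0$ to a free generator of the $R_K/J$-module $\bigoplus_i\C((s))\,ds$. So it induces an isomorphism from $\Omega_K/\Omega'$ onto that module. It maps $dR_K$ onto $\bigoplus_id\,\C((s))$, which is the space of tuples with all residues zero. This proves the assertions for the centre.
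\end{proof}

For $\ell\in\C$, let $\Psi_\ell$ be the set of finitely supported functions $\psi$ that assign to each point $p$ a dominant integral weight $\psi(p)$ of $\wh\g_p$, such that
\[
\sum_p\deg p\cdot\psi(p)(\mk)=\ell .
\]
Every affine algebra has a dominant integral weight of level one, so $\Psi_\ell$ is nonempty exactly when $\ell\in\N$. For $\psi\in\Psi_\ell$, form the $\wh\CL$-module
\[
W(\psi)=\bigotimes_{\psi(p)\ne0}\ev_p^*\,L(\psi(p)).
\]
For constant points these are evaluation modules of the familiar kind (cf.\ \cite{R,RS}).

\begin{prpt}\label{prop:ev}
The modules $W(\psi)$, $\psi\in\Psi_\ell$, are irreducible, integrable and restricted of level $\ell$. They are pairwise non-isomorphic. The elements of $\CL_K$ that act on $W(\psi)$ as scalars form the ideal $J\CL_K$, where $J$ is the intersection of the points in the support of $\psi$.
\end{prpt}
\begin{proof}
The map $\ev_p$ turns $t_0$ into a positive power of $s$. So $W(\psi)$ is restricted, and $\wh\CL_K$ acts on it through $\ev$. Irreducibility follows from Lemma \ref{lem:ev}. The level is $\ell$ because $\ev_p(\mk_j)=\nu_j(p)\mk$.

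The element $\ev_p(e\ot t_0^m)=e\ot s^{m\deg p}$ is a finite sum of real root vectors with the same nonzero $\h$-weight. These generate a finite-dimensional nilpotent subalgebra, so the sum acts locally nilpotently by Lemma \ref{lem:nil}. The same holds for $f$. By Theorem \ref{thm:int}, $W(\psi)$ is integrable.

The elements acting as scalars form an ideal $J'\CL_K$ with $J'\supset J$, by Lemma \ref{lem:LK}(1). If $J'\ne J$, then $J'/J$ contains the residue field of some $p$ in the support. Then $\wh\g_p$ acts by scalars on $L(\psi(p))$, contrary to $\psi(p)\ne0$. Thus $W(\psi)$ determines $J$, and hence the support of $\psi$. By Lemma \ref{lem:ev} it then determines the highest weights as well.
\end{proof}

\section{Classification of irreducible twisted modules of $\LL$}

In this section, we prove that the modules $W(\psi)$ exhaust the irreducible twisted modules, and we determine which of them are graded.

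We start with a general lemma. It is akin to the result of \cite{BMS} that a differential polynomial ring over a locally nilpotent PI ring is locally nilpotent.

\begin{lem}\label{lem:ab}
Let $\mathfrak G$ be a Lie algebra of operators acting irreducibly on a vector space $W$. Let $\fn$ be an abelian ideal of $\mathfrak G$ consisting of locally nilpotent operators. Then $\fn=0$.
\end{lem}
\begin{proof}
Suppose that $yw\ne0$ for some $y\in\fn$ and $w\in W$. Then $uyw=w$ for some $u\in\U(\mathfrak G)$. Choose a finite-dimensional subspace $E\subset\mathfrak G$ and an integer $D\ge1$ such that $u$ is a linear combination of products of at most $D$ elements of $E$. Put
\[
F_j=\sum_{i\le j}(\ad E)^i\,\C y ,
\]
a finite-dimensional subspace of $\fn$.

Expand $(uy)^N$ and move all factors from $\fn$ to the right. Each of the at most $DN$ factors from $E$ either passes to the left or is absorbed into a commutator with one factor from $\fn$. Hence $(uy)^N$ is a sum of terms
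\[
v\,y_1\cdots y_N,\qquad v\in\U(\mathfrak G),\quad y_i\in F_{j_i},\quad \sum_ij_i\le DN .
\]
In each term, at least $N/2$ of the $y_i$ lie in $F_{2D}$. The space $F_{2D}$ is finite-dimensional and consists of commuting locally nilpotent operators. So there is an $M$ such that every product of $M$ of its elements kills $w$. The $y_i$ commute, and therefore $w=(uy)^{2M}w=0$, a contradiction.
\end{proof}

Let $W$ be an irreducible $\sigma$-twisted $\LL$-module. By Theorem \ref{thm:int} it is an irreducible integrable restricted $\wh\CL$-module. Write $\rho$ for the action of $\wh\CL_K$. Since $\wh\CL$ has countable dimension, Dixmier's form of Schur's lemma shows that $\Omega/dR$ acts by scalars. So does $\Omega_K/dR_K$, and we write $\rho(\overline\omega)=\chi(\omega)$.

The elements of $\CL_K$ that act as scalars form an ideal. By Lemma \ref{lem:LK}(1) it equals $J\CL_K$ for an ideal $J$ of $R_K$. As $e\ot1$ belongs to an $R_K$-basis of $\CL_K$, we have
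\begin{equation}\label{eq:J}
J=\{r\in R_K\mid \rho(e\ot r)\in\C\}.
\end{equation}

\begin{prpt}\label{prop:J}
The ideal $J$ is the intersection of finitely many distinct points $p_1,\dots,p_r$, where $r=0$ is allowed.
\end{prpt}
\begin{proof}
We first show that $\dim_KR_K/J<\infty$. The field of each element of $A$ acts on $W$ as an element of $\C((z))$. So the series $P_j(z)$ of Proposition \ref{prop:CH} lie in $\C((z))$. For $g\in\C((z))$ and $b\in A$ we have
\[
\Res_z\,g(z)(e\ot b)(z)=\rho(e\ot g(t_0)b).
\]
Taking residues in Proposition \ref{prop:CH}, we get $a^k+\sum_{j<k}P_j(t_0)a^j\in J$ for every $a\in A$. Thus the generators $t_j^{\pm1}$ of $R_K/J$ are algebraic over $K$, as required.

It remains to show that $R_K/J$ is reduced. Let $I$ be an ideal of $R_K$ with $I^2\subset J$. We prove that $I\subset J$. The space $\fn=\rho(I\CL_K)+\C$ is normalized by $\rho(\wh\CL)$ and satisfies $[\fn,\fn]\subset\C$.

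Any two locally nilpotent elements $y,y'\in\fn$ commute. Indeed, let $[y,y']=\kappa\in\C$. Choose $w\ne0$ with $yw=0$, and let $N\ge1$ be minimal with $y'^Nw=0$. Then
\[
0=yy'^Nw=N\kappa\,y'^{N-1}w,
\]
so $\kappa=0$. Consequently the locally nilpotent elements of $\fn$ form an abelian subalgebra $\fn_0$.

Let $x$ be a root vector. By \eqref{eq:exp}, conjugation by $\exp(u\rho(x))$, $u\in\C$, preserves $\fn$, and hence preserves $\fn_0$. So $[\rho(x),\fn_0]\subset\fn_0$. The root vectors generate $\wh\CL$ modulo its centre. Therefore $\fn_0$ is an ideal of $\rho(\wh\CL)+\fn_0$, and Lemma \ref{lem:ab} gives $\fn_0=0$. But $\rho(e\ot I)\subset\fn_0$ by Lemma \ref{lem:LK}(2). By \eqref{eq:J}, we conclude that $I\subset J$.
\end{proof}

\begin{lem}\label{lem:factor}
The representation $\rho$ factors through $\ev\colon\wh\CL_K\to\bigoplus_i\wt\g_{p_i}$.
\end{lem}
\begin{proof}
Let $b\in J$ and $b'\in R_K$. The operator $\rho(e\ot b)$ is a scalar, and
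\[
[e\ot b,f\ot b']=h\ot bb'+c\,\overline{b'\,db}.
\]
So the right side acts as zero. Taking $b'=1$ gives $\rho(h\ot J)=0$, and then $\chi(R_K\,dJ)=0$. Since $\overline{b\,db'}=-\overline{b'\,db}$, we also get $\chi(J\Omega_K)=0$.

By \eqref{eq:leibniz}, it follows that $\chi((d\xi,\eta))=0$ for $\xi\in J\CL_K$ and $\eta\in\CL_K$. For such $\xi$ and $\eta$ we therefore have
\[
\rho([\xi,\eta]_\CL)=[\rho(\xi),\rho(\eta)]=0 .
\]
As $\CL_K$ is perfect, $\rho(J\CL_K)=0$. By Lemma \ref{lem:ev}, $\rho$ kills the kernel of $\ev$.
\end{proof}

We are ready for our second main result.

\begin{thm}\label{thm:main}
Let $\ell\in\N$. The map $\psi\mapsto W(\psi)$ is a bijection from $\Psi_\ell$ onto the set of isomorphism classes of irreducible $\sigma$-twisted $\LL$-modules. Moreover, every irreducible integrable restricted $\wh\CL$-module has level in $\N$, and is one of these modules.
\end{thm}
\begin{proof}
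Let $W$ be an irreducible integrable restricted $\wh\CL$-module. It has a level $\ell$ by Dixmier's lemma, and $c\ell\in\N$ by Theorem \ref{thm:int}. In view of that theorem and Proposition \ref{prop:ev}, it suffices to show that $W\cong W(\psi)$ for some $\psi$. By Lemma \ref{lem:factor}, $W$ is an irreducible module for $\bigoplus_i\wt\g_{p_i}$. Let $p$ be one of the $p_i$.

The loop elements of $\wt\g_p$ of nonnegative order in $s$ form a finitely generated $\C[[t_0]]$-module. Lift its generators to elements $\xi_1,\dots,\xi_N\in\CL_K$. For $w\in W$ and large $m$, the spaces $t_0^m\C[[t_0]]\xi_j$ kill $w$. Since $\ev$ is $K$-linear on $\CL_K$, all loop elements of sufficiently large order kill $w$. Thus $W$ is restricted for each $\wh\g_{p_i}$, the completions act term by term, and $W$ is irreducible for $\bigoplus_i\wh\g_{p_i}$.

Next we show that the root vectors of every real root $\beta$ of $\wh\g_p$ act locally nilpotently. If $\beta|_\h\ne0$, such a vector lifts to an element of $\CL_K$ of nonzero $\h$-weight, and Lemma \ref{lem:LK}(2) applies.

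Suppose that $\beta|_\h=0$. In an irreducible finite root system, the roots outside a proper subspace span the whole space. Indeed, a root $\alpha$ in the subspace is either orthogonal to all of them, or lies in the span of some such root $\gamma$ and its reflection $r_\alpha\gamma$. Apply this to the nonzero $\ft_p$-weights of $\g$ and the annihilator of $\h$. We obtain a real root $\gamma$ with $\gamma|_\h\ne0$ and $\beta(\gamma^\vee)\ne0$. Then $r_\gamma\beta$ does not vanish on $\h$. The operator $\exp(e_\gamma)\exp(-f_\gamma)\exp(e_\gamma)$ is defined on $W$, and by \eqref{eq:exp} it conjugates the root space of $\beta$ into that of $r_\gamma\beta$. So the claim holds for $\beta$ too.

Lemma \ref{lem:aff} now gives $W\cong\bigotimes_iL(\Lambda_i)$ with dominant integral weights $\Lambda_i$. That is, $W\cong W(\psi)$ with $\psi(p_i)=\Lambda_i$.
\end{proof}

We say that $W$ is \emph{gradable} if it has a $\Q$-grading in which every $x\ot t^\lambda$ has degree $-\lambda_0$. This is the usual compatibility with the grading of $\LL$. Let $T$ be the order of $\sigma_0$.

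\begin{thm}\label{thm:graded}
The module $W(\psi)$ is gradable if and only if every point in the support of $\psi$ is constant. In that case it is $\frac1T\N$-graded with finite-dimensional homogeneous subspaces, and $\wh\g_p=\wh\g[\sigma_0]$ for all $p$ in the support.
\end{thm}
\begin{proof}
Suppose that $W(\psi)$ is graded. For $u\in\C$, consider the operator acting as $\exp(-uq)$ in degree $q$. Conjugation by it changes $\rho(e\ot r)$ by the substitution $t_0\mapsto\exp(u)t_0$ in $r$. By \eqref{eq:J}, the ideal $J$ is stable under all these substitutions. So the monic generator of $J\cap K[t_j]$ is fixed by them, and has coefficients in $\C$. By Proposition \ref{prop:ev}, every point in the support is constant.

Conversely, if $p$ is constant, then $\sigma_p=\sigma_0$ and $\ev_p(x\ot t^\lambda)$ is a multiple of $x\ot s^{\lambda_0}$. Grade each $L(\psi(p))$ by the negative of the $s$-degree, with highest weight vector in degree zero. The tensor product grading has the stated properties.
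\end{proof}

\section{TKK algebras and quantum tori}

In this section, we make the classification explicit for TKK algebras, and then consider the Lie tori that are not fgc.

Let $n\ge1$ and let $S\subset\Z^{n+1}$ be a semi-lattice. Write
\[
S=\bigcup_{i=0}^m(\tau_i+2\Z^{n+1}),
\]
where $\tau_0=0$ and the cosets are distinct. Then $m\ge2$. The Jordan algebra $\mathcal J(S)$ has basis $x^\mu$, $\mu\in S$. The product $x^\mu x^{\mu'}$ equals $x^{\mu+\mu'}$ if one of $\mu$, $\mu'$, $\mu+\mu'$ lies in $2\Z^{n+1}$, and is zero otherwise. Let $\wh{\mathcal G}(\mathcal J(S))$ be the universal central extension of its TKK construction.

We recall the multiloop realization (cf.\ \cite{BL}). Let $U$ have orthonormal basis $u_1,\dots,u_m$. The algebra
\[
\g=\fso(\C^3\oplus U)=\big(\fso_3\ot(\C\oplus U)\big)\oplus\fso(U)
\]
is the TKK construction of the Jordan algebra $\C\oplus U$ with $u_iu_{i'}=\delta_{i,i'}$. Let $\sigma_j$ be induced by the isometry that fixes $\C^3$ and multiplies $u_i$ by $(-1)^{(\tau_i)_j}$. Put $u_0=1$. The map
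\[
x^\mu\mapsto u_i\ot t^{\mu/2}\qquad(\mu\in\tau_i+2\Z^{n+1})
\]
identifies $\mathcal J(S)$ with the multiloop algebra of $\C\oplus U$. Under it, the inner derivations form the multiloop algebra of $\fso(U)$. Hence $\wh{\mathcal G}(\mathcal J(S))=\wh\CL$, with $\g_0=\fso_3$ and $c=2$.

For a point $p$, let $b(p)$ be the number of $i$ for which $\sum_j\nu_j(p)(\tau_i)_j$ is odd. Then $\sigma_p$ comes from an isometry of determinant $(-1)^{b(p)}$. It is outer exactly when $m$ and $b(p)$ are both odd. We obtain the following, where $B_2=C_2$ and $D_3=A_3$.

\begin{cor}
Theorems \ref{thm:int}, \ref{thm:main} and \ref{thm:graded} hold for the TKK algebra of every semi-lattice of rank at least two. If $m$ is even, every $\wh\g_p$ has type $B_{(m+2)/2}^{(1)}$. If $m$ is odd, $\wh\g_p$ has type $D_{(m+3)/2}^{(1)}$ when $b(p)$ is even, and type $D_{(m+3)/2}^{(2)}$ when $b(p)$ is odd.
\end{cor}

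The baby TKK algebra is the case $n=1$, $\tau_1=(1,0)$, $\tau_2=(0,1)$. Our notions of restricted and integrable module then agree with those of \cite{CDW}. So does the level, since relation (R3) there gives $\mk_0=2C_1$. By \cite[Theorem 4.6 and the proof of Theorem 5.4]{CDW}, the integrable restricted modules of level $\ell$ are the $\sigma$-twisted modules of the vertex algebra $L_{\wh{\CC_\g}}(\ell,0)$ defined in that paper. We can therefore remove the grading hypothesis from \cite[Theorem 5.6]{CDW}.

\begin{cor}\label{cor:baby}
The irreducible $\sigma$-twisted modules of the vertex algebra $L_{\wh{\CC_\g}}(\ell,0)$ of \cite{CDW} are in bijection with the triples $(Q_0,Q_1,Q_2)$ of monic polynomials in $\C((t_0))[X]$ that have nonzero constant terms and satisfy
\[
\deg Q_0+\deg Q_1+\deg Q_2=\ell .
\]
A module is gradable if and only if $Q_0,Q_1,Q_2\in\C[X]$.
\end{cor}
\begin{proof}
Points $p$ correspond to monic irreducible polynomials $Q_p\ne X$ over $K$, with $\deg Q_p=\deg p$. Each $\wh\g_p$ has type $C_2^{(1)}$, so $\mk=\alpha_0^\vee+\alpha_1^\vee+\alpha_2^\vee$. To $\psi\in\Psi_\ell$ attach the polynomials $Q_i=\prod_pQ_p^{\psi(p)(\alpha_i^\vee)}$. The result follows from unique factorization and Theorems \ref{thm:main} and \ref{thm:graded}.
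\end{proof}

For example, $(X-1-t_0,1,1)$ gives an irreducible module of level one with no grading. The triple $(X^2-t_0,1,1)$ gives a module of level two that comes from a single ramified loop.

A centreless Lie torus that is not fgc is of the form $\CM=\fsl_N(\C_{\mathbf q})$ with $N\ge2$, where $\C_{\mathbf q}$ is a quantum torus that is not finitely generated over its centre (see \cite{N,ABFP}). Let $\wh\CM$ be its universal central extension, graded by the degrees of monomials. A module is integrable if the root vectors $E_{ij}b$, with $i\ne j$ and $b$ a monomial, act locally nilpotently.

\begin{prpt}\label{prop:qt}
Let $t_0\in\C_{\mathbf q}$ be a central monomial of degree $\gamma\ne0$. Let $W$ be an integrable $\wh\CM$-module such that, for all $w\in W$ and all $\lambda$, we have $\wh\CM_{\lambda+m\gamma}\,w=0$ for $m\gg0$. Then $\wh\CM$ acts trivially on $W$.
\end{prpt}
\begin{proof}
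Choose a monomial $a$ none of whose positive powers is central. The upper left corner of $\CM$ contains $\fsl_2\ot\C[t_0^{\pm1},a^{\pm1}]$. The inclusion lifts to a graded homomorphism $\iota\colon\wh\CL\to\wh\CM$, where $\wh\CL$ is the toroidal algebra with $\g=\fsl_2$, $n=1$ and $t_1=a$. It maps $\Omega/dR$ into the centre. Then $W$ is an integrable restricted $\wh\CL$-module. By Lemma \ref{lem:aff}, it is the sum of the eigenspaces of $\iota(\mk_0)$, so we may assume that it has a level $\ell\in\N$.

Let $r=t_0^ma^i$ with $i\ge1$. We claim that the central element
\[
Z=\iota([h\ot t_0,h\ot r])=2\,\iota(\overline{r\,dt_0})
\]
is zero. Choose a monomial $b$ with $brb^{-1}=qr$ and $q\ne1$. Conjugation by $\mathrm{diag}(b,b^{-1},1,\dots,1)$ on $\CM$ is a product of exponentials of root vectors. It therefore lifts to an automorphism of $\wh\CM$ that fixes the centre. On $\CM$ it fixes $h\ot t_0$, and it sends $h\ot r$ to
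\[
\tfrac{q+q^{-1}}2\,h\ot r+\eta,\qquad \eta=\tfrac{q-q^{-1}}2\,(E_{11}+E_{22})\,r .
\]
The element $\eta$ centralizes the perfect algebra $\fsl_2\ot\C[t_0^{\pm1}]$, so their lifts to $\wh\CM$ also commute. Hence $Z=\frac{q+q^{-1}}2Z$, which proves the claim.

Thus the fields of $a,a^2,\dots$ vanish on $W$, and Proposition \ref{prop:CH} gives $(e\ot a^\ell)(z)=0$. The annihilator of $W$ therefore contains $E_{12}a^\ell$, and hence the lift $[E_{12}a^\ell,E_{21}a^{-\ell}]$ of $h$. It then contains all root vectors $E_{1j}b'$ and $E_{j1}b'$, and these generate $\wh\CM$.
\end{proof}

Finally, suppose that no positive power of the monomial $t_0$ is central. Then $bt_0=qt_0b$ for some monomial $b$ and some $q$ that is not a root of unity. The commutator of $\sum_mE_{12}t_0^mz_1^{-m-1}$ and $\sum_mE_{21}t_0^mb\,z_2^{-m-1}$ has a term supported at $z_1=qz_2$. These series are not local, so twisted modules do not apply. For quantum $2$-tori the $\N$-graded irreducible integrable modules are classified in \cite{CLTW}. We do not know the ungraded classification in this case.

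\end{document}
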